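# The sample complexity of sparse polynomial approximation in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many point samples are needed to approximate a function of $d$ variables, in $L^2$ and up to a constant, as well as its best orthogonal polynomial expansion on an unknown lower set of size $s$. When $d\gg\log s$, the optimal exponent of $s$ among all randomized adaptive algorithms is the best constant $\gamma$ in a one-dimensional entropic uncertainty inequality. The upper bound grows only logarithmically with $d$.

For Legendre polynomials $\gamma=2$, so no sampling strategy avoids the quadratic cost of weighted $\ell^1$ minimization. For Chebyshev polynomials $1.13<\gamma\le1.3$. Thus the familiar exponent $\log3/\log2\approx1.585$ is not optimal, but log-linear sample complexity is again impossible. In this case we also show that every nonadaptive method loses a power of $s$.

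## 1 Introduction

Smooth functions of many variables are often well approximated by a few tensor product orthogonal polynomials whose indices form a lower set. In applications this set is usually unknown, and function values are expensive.

Adcock [1] and Chkifa, Dexter, Tran and Webster [10] showed that weighted $\ell^1$ minimization handles an unknown lower set of size $s$ with, up to log factors,
$$
m\approx s^2\quad\text{(Legendre)},\qquad m\approx s^{\log3/\log2}\quad\text{(Chebyshev)}\tag{1.1}
$$
random samples. If the set is known, $O(s\log s)$ samples from a suitable measure suffice [12]. Whether better sampling also gives a log-linear bound for an unknown set has remained open; see [2, Ch. 11] and [6, §2.2].

In this paper we answer this question negatively for near-best approximation in $L^2$. We also identify the correct exponent for a general class of product measures, and give an algorithm that attains it.

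The results are summarized in §2 and, after the definitions of §3, stated in full in §4. In §5 we apply them to Legendre and Chebyshev polynomials. The two main theorems are proved in §6 and §7.

## 2 Background and overview

### 2.1 Previous work

The exponents in (1.1) come from bounds on $\sum_{i\in\Delta}\|\phi_i\|_\infty^2$ over lower sets $\Delta$ [9]. They are sharp for this sum [4], but that does not give a lower bound for the recovery problem. Recent work on bounded systems has improved the log factors [8] and the treatment of the expansion tail [3]. Near-linear bounds are also available if the basis may be rotated [13], although a rotation changes which functions are sparse.

Sampling measures for nonlinear models are constructed in [5, 6, 14]. They dominate a pointwise supremum over the model, the generalized Christoffel function. We replace this supremum by a relaxed quantity that gives both necessary and sufficient conditions.

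Our algorithm extends multi-indices a few coordinates at a time. This idea goes back at least to [19], and is used for bounded product bases in [11, 17]. We combine it with the sampling densities of [12]. The analysis of the exponent uses Beckner's tensorization argument [7], Kemperman's duality for channel capacity [18] and Verdú's formula for capacity per unit cost [22]. We prove the versions that we need.

### 2.2 The approximation problem

Let $\nu$ be a probability measure on $[-1,1]$. We assume that on some subinterval it has a density bounded above and below by positive constants. Let $\phi_0=1,\phi_1,\ldots$ be its orthonormal polynomials. We also write $\nu$ for the product measure on $[-1,1]^d$, and $\phi_i$, $i\in\mathbb N_0^d$, for the tensor basis. Functions are real-valued, and $\|\cdot\|$ is the $L^2_\nu$ norm.

A set $\Delta\subset\mathbb N_0^d$ is *lower* if $i\in\Delta$ and $i'\le i$ componentwise imply $i'\in\Delta$. Let $P_\Delta$ be the orthogonal projection onto the span of $\{\phi_i\}_{i\in\Delta}$. Let $\Sigma_s$ be the union of these spans over lower sets with $|\Delta|\le s$, and put $\sigma_s(f)=\min_{p\in\Sigma_s}\|f-p\|$.

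An *algorithm* evaluates $f$ at no more than $m$ points and returns some $\tilde f\in L^2_\nu$. It may be randomized, and each point may depend on the earlier values. For $C\ge1$ and $0<\zeta\le1/4$, let $m_{C,\zeta}(s,d)$ be the least $m$ for which some algorithm satisfies
$$
\mathbb E\|f-\tilde f\|^2\le C\sigma_s(f)^2+\zeta\|f\|^2\qquad\text{for every continuous }f.\tag{2.1}
$$
The tolerance $\zeta$ enters our upper bounds only logarithmically. Our lower bounds hold already for $\zeta=1/4$.

### 2.3 Contributions

Call a polynomial *unit* if it has norm one. For a unit univariate polynomial $\psi=\sum c_n\phi_n$ and a nonincreasing probability vector $\pi=(\pi_0,\pi_1,\ldots)$, set
$$
L_\pi(\psi)=\sum_n c_n^2\log\frac1{\pi_n},\qquad L(\psi)=\inf_\pi L_\pi(\psi).
$$
Define
$$
\gamma=\sup_{\psi\ne\pm1}\frac{\int\psi^2\log\psi^2\,d\nu}{L(\psi)}.\tag{2.2}
$$
The following is a simplified form of our results.

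**Theorem 2.1.**

1. *For every $\epsilon>0$ there is a $C$ such that, for all $s,d,\zeta$,*
$$m_{C,\zeta}(s,d)\lesssim_\epsilon s^{\gamma+\epsilon}\log(2d)\log^2(1/\zeta).$$
2. *For every fixed $C$, one has $m_{C,1/4}(s,d)\ge s^{\gamma-o(1)}$ as $s\to\infty$ with $d/\log s\to\infty$.*
3. *For Legendre polynomials $\gamma=2$. For Chebyshev polynomials $1.13<\gamma\le1.3$.*

Implied constants may depend on $\nu$ and on any subscripts. An infinite exponent in a lower bound means superpolynomial growth. We also prove three further results.

- *A characterization for all $s$ and $d$.* Up to log factors and changes of constants, recovering a sparse polynomial is no harder than detecting one in one more variable (Theorem 4.1).
- *The transition to high dimensions.* When $d\sim\beta\log s$, the exponent is given by a Shannon capacity (Theorem 4.2).
- *The need for adaptivity.* In the Chebyshev case, nonadaptive algorithms have an exponent strictly larger than $\gamma$ (Theorem 5.5).

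**Remark 2.2.** As in [1], the guarantee (2.1) is nonuniform: it holds for each fixed $f$. It measures the tail in $L^2$, as is customary for least squares, and this norm is at most the weighted $\ell^1$ norm used in [1]. Our lower bounds do not exclude smaller sample sizes for guarantees with an $L^\infty$ or weighted $\ell^1$ tail. They do, however, apply to the usual compressed sensing matrices (Corollary 5.1). We do not determine the optimal nonadaptive Chebyshev exponent.

## 3 Preliminaries

### 3.1 Detection numbers

Let $0<\eta\le1$. A function $W\ge0$ on $[-1,1]^d$ is *$(\eta,s)$-admissible* if
$$
\int\min\{p^2,W\}\,d\nu\ge\eta\qquad\text{for every unit }p\in\Sigma_s.
$$
The *detection number* $\kappa_\eta(s,d)$ is the infimum of $\int W\,d\nu$ over such $W$. Note that $\kappa_\eta\ge\eta$. For $\eta=1$ it is the integral of the generalized Christoffel function $\sup_p p^2$. For $\eta<1$, only a fraction of each $p^2$ has to lie below $W$.

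### 3.2 Entropy and capacity

For probability densities $u,\omega$ with respect to $\nu$, let
$$D(u\|\omega)=\int u\log(u/\omega)\,d\nu,\qquad D(u)=D(u\|1).$$
We use its standard properties: nonnegativity, convexity, lower semicontinuity in $L^1$, the chain rule, Pinsker's inequality, and
$$
D(u)\ge\int gu\,d\nu-\log\int e^g\,d\nu\qquad\text{for bounded }g.\tag{3.1}
$$

An *ensemble* $\lambda$ is a finitely supported probability distribution on unit univariate polynomials $\psi$. Write
$$\omega_\lambda=\mathbb E\psi^2,\qquad I(\lambda)=\mathbb E D(\psi^2\|\omega_\lambda),\qquad L(\lambda)=\mathbb EL(\psi),$$
and define
$$
\Gamma(\beta)=\beta\sup\{I(\lambda):L(\lambda)\le1/\beta\}\quad(0<\beta<\infty),\qquad\Gamma(\infty)=\gamma.
$$
The supremum is the capacity, under the input cost $L$, of the channel that maps $\psi$ to a point drawn from $\psi^2\nu$.

The cost $L$ is related to lower sets as follows. If $\pi^{(1)},\ldots,\pi^{(d)}$ are nonincreasing probability vectors, then
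$$
\Big\{i:\prod_j\pi^{(j)}_{i_j}\ge1/s\Big\}\tag{3.2}
$$
is a lower set with at most $s$ elements. For variables that are not in use we take $\pi^{(j)}=(1,0,0,\ldots)$.

## 4 Main results

**Theorem 4.1.** *For all $s,d\in\mathbb N$, $C\ge1$ and $0<\zeta\le1/4$,*
$$
m_{C,\zeta}(s,d)\ge\tfrac18\,\kappa_{1/(2C+1)}(s,d).
$$
*If $C\ge100$, then also*
$$
m_{C,\zeta}(s,d)\lesssim_C\kappa_{100/C}(s,d+1)\,\log^{18}(2s)\log(2d)\log^2(1/\zeta).
$$

We have not tried to optimize the power of $\log(2s)$.

**Theorem 4.2.** *Let $0<\eta<1$. Then $\kappa_\eta(s,d)\le(es^\gamma)^{1/(1-\eta)}$ for all $s$ and $d$. Moreover, if $s\to\infty$ and $d/\log s\to\beta\in(0,\infty]$, then*
$$
s^{\Gamma(\beta)-o(1)}\le\kappa_\eta(s,d)\le s^{\Gamma(\beta)/(1-\eta)+o(1)}.
$$

Parts 1 and 2 of Theorem 2.1 follow at once. For finite $\beta$, fixed $\zeta$ and fixed $C>100$, we obtain in the same way
$$
s^{\Gamma(\beta)-o(1)}\le m_{C,\zeta}(s,d)\le s^{\Gamma(\beta)/(1-100/C)+o(1)}.
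$$

## 5 Consequences of Theorems 4.1 and 4.2

### 5.1 Arbitrary sampling measures

In [1, 6], points are drawn from a density $\omega$ and the rows of the measurement matrix are scaled by $\omega^{-1/2}$. The recovery guarantees rely on this matrix being bounded below on sparse vectors.

**Corollary 5.1.** *Let $t_1,\ldots,t_m$ be random points whose laws have average $\omega\nu$. Suppose that for each unit $p\in\Sigma_s$,*
$$\frac1m\sum_{l=1}^m \frac{p(t_l)^2}{\omega(t_l)}\ge\frac12$$
*with probability at least $1/2$. Then $m\ge\kappa_{1/4}(s,d)$. In particular, $m\ge s^{\gamma-o(1)}$ when $d/\log s\to\infty$.*

*Proof.* On the stated event, $\sum_l\min\{p(t_l)^2/(m\omega(t_l)),1\}\ge1/2$. The expectation of this sum is $\int\min\{p^2,m\omega\}\,d\nu$. Hence $m\omega$ is $(1/4,s)$-admissible. ∎

### 5.2 Tensor Legendre polynomials

**Theorem 5.2.** *For the uniform measure, $\gamma=2$. If $d\ge s^2$, then*
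$$\eta^3s^2/80\le\kappa_\eta(s,d)\le s^2,$$
*and hence $m_{C,\zeta}(s,d)\gtrsim_C s^2$.*

*Proof.* For lower sets, $\sum_{i\in\Delta}\|\phi_i\|_\infty^2\le|\Delta|^2$ [9]. Thus $W=s^2$ is admissible in every dimension, and Theorem 4.2 gives $\gamma\le2$.

The maximum of $\int t\psi^2\,d\nu$ over unit polynomials of degree less than $s$ is the largest zero of $\phi_s$. This zero exceeds $\cos(\pi/s)$ [21, Thm. 6.21.2]. So a maximizer $\psi$ satisfies $\int(1-t)\psi^2\,d\nu\le5/s^2$. Taking $g=-s^2(1-t)$ in (3.1) gives $D(\psi^2)\ge2\log s-5$. Since $L(\psi)\le\log s$, we get $\gamma\ge2$.

Now let $H=\{t:1-t\le20/(\eta s^2)\}$ and $d'=\lceil\eta^2s^2/40\rceil\le d$. Then $\int_{H^c}\psi^2\,d\nu\le\eta/4$ and $(d'-1)\nu(H)\le\eta/4$. Let $E_j$ be the set where $t_j$ is the only one of $t_1,\ldots,t_{d'}$ lying in $H$. These sets are disjoint, and $\int_{E_j^c}\psi(t_j)^2\,d\nu\le\eta/2$. An admissible $W$ therefore has $\int_{E_j}W\,d\nu\ge\eta/2$ for every $j\le d'$. Summing over $j$ completes the proof. ∎

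Some growth of $d$ is needed in the lower bound. The Chebyshev preconditioning used in [1] gives $\kappa_1(s,d)\le2^ds$, so the exponent is $1$ when $d=o(\log s)$.

### 5.3 Tensor Chebyshev polynomials

**Theorem 5.3.** *For the Chebyshev measure, $1.13<\gamma\le1.3$.*

The upper bound comes from a weighted $L^4$ inequality on the circle with normalized measure. We use two classical results.

- *Gabriel* [15]: the $L^4$ norm of $\sum a_ke^{ik\theta}$ does not decrease when the $a_k$ are replaced by their moduli, rearranged so that $a_0\ge a_1\ge a_{-1}\ge a_2\ge\cdots$.
- *Babenko–Beckner* [7]: for real $A\in L^{4/3}(\mathbb R)$, one has $\|A*A(-\cdot)\|_2^2\le K\|A\|_{4/3}^4$ with $K=4/3^{3/2}$. Note that $1/K>1.299$.

**Lemma 5.4.** *Let $\pi$ be a positive nonincreasing probability vector and $b_k=\pi_{|k|}^{0.65}$. For every finitely supported complex sequence $(a_k)_{k\in\mathbb Z}$,*
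$$\Big\|\sum_k a_ke^{ik\theta}\Big\|_4^2\le\sum_k|a_k|^2/b_k.$$

*Proof.* Rearrangement does not increase the right-hand side. So we may assume that $a_0\ge a_1\ge a_{-1}\ge\cdots\ge0$ and $\sum a_k^2/b_k=1$. With $u_n=\sum_ka_ka_{k+n}$, we must show that $\sum u_n^2\le1$.

The level sets $S_y=\{k:a_k>y\}$ are nested intervals, and
$$u_n=\int_0^{a_0}\!\!\int_0^{a_0}|S_y\cap(S_z-n)|\,dy\,dz.$$
Hence $u$ is even, and $0\le u_n-u_{n+1}\le a_0^2$ for $n\ge0$. It follows that $\sum(u_{n+1}-u_n)^2\le2a_0^2u_0$.

For $A(y)=a_{\lfloor y\rfloor}$, the function $A*A(-\cdot)$ is the piecewise linear interpolant of $u$. Its squared norm is $\sum u_n^2-\frac16\sum(u_{n+1}-u_n)^2$. Therefore
$$
\sum u_n^2\le K\|a\|_{4/3}^4+a_0^2u_0/3.\tag{5.1}
$$

Put $B_0=b_0^2$, $B_1=\sum_{k\ne0}b_k^2$, $x=a_0^2/b_0$ and $\rho=(1-B_0/3)^{1/2}$. Since $u_0\le b_0$, we have $a_0^2u_0\le xB_0$. Hölder's inequality, with $b_0$ replaced by $b_0/\rho$, and convexity give
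$$
\|a\|_{4/3}^4\le(B_0/\rho^2+B_1)(\rho x+1-x)^2\le(B_0/\rho^2+B_1)(1-xB_0/3).
$$
By (5.1), it suffices that
$$F:=\frac{3B_0}{3-B_0}+B_1\le1.299.$$
It also suffices that $B_0+B_1\le1$, since the Hausdorff–Young inequality gives $\sum u_n^2\le\|a\|_{4/3}^4\le B_0+B_1$.

Let $\tau=\pi_0$. Then $B_0=\tau^{1.3}$ and $B_1\le2(1-\tau)\min\{\tau,1-\tau\}^{0.3}$. There are three cases.

- If $\tau\le0.5$, then $3/(3-B_0)\le1.16$, so $F\le2\tau^{0.3}-0.84\tau^{1.3}$. This bound is increasing on $[0,0.5]$ and is below $1.284$ at $0.5$.
- If $0.5\le\tau\le0.8$, then $F\le3\tau^{1.3}/(3-\tau^{1.3})+2(1-\tau)^{1.3}$. This bound is convex, and its endpoint values are below $1.283$ and $1.244$.
- If $\tau\ge0.8$, then $B_0+B_1\le\tau^{1.3}+2(1-\tau)^{1.3}$. This bound is convex, is below $0.996$ at $0.8$, and equals $1$ at $1$. ∎

*Proof of Theorem 5.3.* Write $\psi(\cos\theta)=\sum a_ke^{ik\theta}$, where $a_0=c_0$ and $a_{\pm n}=c_n/\sqrt2$. Interpolation with change of measure [20] between Parseval's identity and Lemma 5.4 gives
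$$
\|\psi\|_q^2\le\sum c_n^2\pi_n^{-1.3(1-2/q)},\qquad2\le q\le4.
$$
Equality holds at $q=2$. Differentiating there gives $D(\psi^2)\le1.3L_\pi(\psi)$ for unit $\psi$. Positive vectors $\pi$ suffice in the infimum defining $L$, so $\gamma\le1.3$.

For the lower bound take $\psi=\sqrt R\,y^8$, where $y=(1+t)/2$ and $R=4^{16}/\binom{32}{16}$. Under $\psi^2\nu$, the variable $y$ has the law $\mathrm{Beta}(33/2,1/2)$. With $\Psi$ the digamma function, $\mathbb E\log y=\Psi(33/2)-\Psi(17)\ge-1/32$. Thus
$$D(\psi^2)\ge\log R-1/2>1.4664.$$
The squared coefficients $c_n^2=(2-\delta_{n0})\binom{16}{8+n}^2/\binom{32}{16}$ are approximately
$$0.275565,\ 0.435461,\ 0.213376,\ 0.063484,\ 0.011021,\ 0.001043,\ 0.000048,\ldots$$
Choose $\pi_0=\pi_1=(c_0^2+c_1^2)/2$ and $\pi_n=c_n^2$ for $n\ge2$. Then $L_\pi(\psi)<1.2974$, and $1.4664/1.2974>1.13$. ∎

### 5.4 Nonadaptive sampling

An algorithm is *nonadaptive* if its random sample points are chosen without reference to $f$.

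**Theorem 5.5.** *For the Chebyshev measure there is a $\gamma'>\gamma$ with the following property. For every fixed $C$, a nonadaptive algorithm satisfying (2.1) needs at least $s^{\gamma'-o(1)}$ samples as $s\to\infty$ with $d/\log s\to\infty$.*

*Proof.* Given orthonormal polynomials $\psi_0,\psi_1$, a nonincreasing probability vector $\pi$, and weights $\tau_0=1-\tau$, $\tau_1=\tau$, put
$$
w=\sum_b\tau_b\psi_b^2,\qquad H=-\sum_b\tau_b\log\tau_b,\qquad\ell=\sum_b\tau_bL_\pi(\psi_b),\qquad\gamma'=\frac{H+D(w)}\ell .
$$

*Step 1: one can arrange that $\gamma'>\gamma$.* For small $\delta>0$, choose a nonconstant $\psi_0=\sum c_n\phi_n$ and $\pi$ with
$$D(\psi_0^2)\ge(\gamma-\delta)L_\pi(\psi_0)\ge1.13L_\pi(\psi_0).$$
Hirschman's inequality [16], the derivative of the Hausdorff–Young inequality at exponent $2$, states that $D(\psi_0^2)\le-\sum a_k^2\log a_k^2$. The right-hand side is at most $L_\pi(\psi_0)+(1-c_0^2)\log2$. Hence
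$$(1-c_0^2)\log(1/\pi_1)\le L_\pi(\psi_0)\le6(1-c_0^2),\qquad D(\psi_0^2)\le7.$$
Let $\psi_1$ be a unit polynomial of degree at most one that is orthogonal to $\psi_0$. Then $L_\pi(\psi_1)\le6$ and $\psi_1^2\le3$.

The set $A=\{\psi_0^2\ge1/2\}$ carries at least half of $\psi_0^2\nu$. By (3.1) with $g=1_A\log(1/\nu(A))$, its measure is bounded below by an absolute constant. Since $\psi_1$ is affine and unit, $\int_A\psi_1^2\,d\nu\ge c$ for an absolute constant $c>0$.

All terms and the displayed integrands on the right of the identity
$$
H+D(w)=\sum_b\tau_bD(\psi_b^2)+\sum_b\int\tau_b\psi_b^2\log\frac w{\tau_b\psi_b^2}\,d\nu
$$
are nonnegative. Keep $\tau_0D(\psi_0^2)$ and the integral over $A$ with $b=1$. For $\tau<1/12$ this gives
$$H+D(w)-\gamma\ell\ge-6\delta+\tau\Big(c\log\frac1{12\tau}-6\gamma\Big).$$
The right-hand side is positive if first $\tau$ and then $\delta$ are chosen small.

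*Step 2: a random target function.* Fix a small $\epsilon>0$, an integer $N\ge\|w\|_\infty/\epsilon$, and $k=\lfloor(1-\epsilon)\log s/\ell\rfloor$. Take $k$ disjoint groups of $N$ coordinates. Choose $J=(j_1,\ldots,j_k)$ uniformly, with one coordinate from each group. With independent standard Gaussians $\xi_b$, let
$$
p(t)=\sum_{b\in\{0,1\}^k}\xi_b\prod_{l=1}^k\sqrt{\tau_{b_l}}\,\psi_{b_l}(t_{j_l}).
$$
Given $J$, the expected squared coefficients of $p$ form a product distribution. So (3.2) and the law of large numbers give $\mathbb E\sigma_s(p)^2\to0$.

Put
$$w_J=\mathbb E_\xi p^2=\prod_lw(t_{j_l}),\qquad \bar w=\mathbb E_Jw_J,\qquad M=e^{k(D(w)-2\epsilon)},\qquad O_J=\{w_J>M\bar w\}.$$
Under $w_J\nu$, the variable $\log(w_J/\bar w)$ is a sum of $k$ i.i.d. terms. By Jensen's inequality their mean is at least $D(w)-\log(1+\|w\|_\infty/N)\ge D(w)-\epsilon$. Hence $\int_{O_J^c}w_J\,d\nu\to0$.

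As $O_J$ is open, there are continuous cutoffs $0\le\chi_J\le1$, vanishing outside $O_J$, such that $f=\chi_Jp$ satisfies $\mathbb E\|f-p\|^2\to0$. By (2.1),
$$
\mathbb E\|p-\tilde f\|^2\le1/4+o(1).\tag{5.2}
$$

*Step 3: too few samples are informative.* By Markov's inequality, a fixed point lies in $O_J$ with probability at most $1/M$. Suppose that $m\le Me^{k(H-2\epsilon)}$. Then, with probability $1-o(1)$, at most $n=e^{k(H-\epsilon)}$ sample points lie in $O_J$.

Condition on $J$ and on the randomness of the algorithm. On the event just described, the data consist of at most $n$ linear functionals of the Gaussian vector $p$. Its conditional covariance differs from its covariance by a matrix of rank at most $n$. So the mean squared error is at least the sum of all but the $n$ largest eigenvalues $\prod_l\tau_{b_l}$. This sum tends to $1$ by the law of large numbers, contradicting (5.2).

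Thus $m>e^{k(H+D(w)-4\epsilon)}$ for large $s$. Letting $\epsilon\to0$ completes the proof. ∎

## 6 Proof of Theorem 4.1

### 6.1 The lower bound

Run an algorithm satisfying (2.1) on $f=0$. Its output is almost surely zero. Let $\mu(E)$ be the expected number of its sample points in $E$. Write $\mu=W\nu+\mu'$, where $\mu'$ is carried by a $\nu$-null set $Z$. Then $\int W\,d\nu\le m$.

Let $p\in\Sigma_s$ be unit. The set $\{p^2>8W\}\setminus Z$ has $\mu$-measure at most $1/8$, so it lies in an open set $O$ with $\mu(O)\le1/4$. If a continuous $f$ vanishes outside $O$, the algorithm returns zero on $f$ with probability at least $3/4$. Therefore
$$\tfrac34\|f\|^2\le C\|f-p\|^2+\tfrac14\|f\|^2.$$
Letting $f\to p1_O$ in $L^2_\nu$ gives $\int_{O^c}p^2\,d\nu\ge1/(2C+1)$. Since $p^2\le8W$ almost everywhere on $O^c$, the function $8W$ is $(1/(2C+1),s)$-admissible. ∎

The functions $f$ can be taken smooth. The same proof applies if the error bound holds with probability $3/4$ instead of in expectation.

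### 6.2 Technical lemmas

For the upper bound, fix $\eta=50/C\le1/2$ and put
$$
\bar\kappa=\max_{1\le r\le s}\frac sr\,\kappa_\eta(r,d).
$$
This quantity arises as follows. At most $s/r$ initial segments of a given length can each have $r$ continuations in $\Delta$. The coefficient of such a segment is an $r$-term polynomial in the remaining variables, so it is detected by about $\kappa_\eta(r,d)$ choices of those variables. For each choice, all these coefficients can be estimated together from about $s/r$ samples.

**Lemma 6.1.** $\bar\kappa\lesssim_\eta\kappa_{2\eta}(s,d+1)$.

*Proof.* Let $n=\lfloor s/r\rfloor$. We claim that there are $\gtrsim_\eta n$ disjoint intervals $H$, each with a unit polynomial $\psi_H$ of degree less than $n$ satisfying $\int_{H^c}\psi_H^2\,d\nu\le\eta$.

For bounded $n$, take $H=[-1,1]$. Otherwise, let $k\in\{n-1,n\}$ be odd, and let $x$ lie in the middle half of the subinterval from §2.2. Consider the polynomial
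$$q_x(t)=\frac{\sin(k\arcsin u)}{ku},\qquad u=\frac{t-x}2,$$
of degree $k-1$. It satisfies $|q_x|\le1/(k|u|)$, and $|q_x|\ge1/2$ when $k|u|\le1$. Thus
$$\|q_x\|^2\gtrsim \frac1n,\qquad\int_{|t-x|>R/n}q_x^2\,d\nu\lesssim\frac1{Rn}+\frac1{n^2}.$$
Taking $R$ large in terms of $\eta$ proves the claim.

Let $W$ be $(2\eta,s)$-admissible in dimension $d+1$, and put $W_H(z)=\int_HW(t,z)\,d\nu(t)$. For unit $p\in\Sigma_r$ we have $\psi_H\otimes p\in\Sigma_s$. Hence
$$2\eta\le\eta+\int\min\{p^2,W_H\}\,d\nu.$$
So each $W_H$ is $(\eta,r)$-admissible. Now sum their integrals. ∎

The next lemma is a median-of-means estimate. Let $\kappa\ge\eta$ and $0<\delta<1/2$. The *score* of a random variable $X$ is the median of $O(\log(1/\delta))$ independent averages, each of $\lceil128\kappa/\eta\rceil$ independent copies of $X^2$.

**Lemma 6.2.** *Let $U$ be defined on the same probability space as $X$, and let $u\ge0$ satisfy $\mathbb E\min\{U^2,\kappa u^2\}\ge\eta u^2$. With probability at least $1-\delta$,*
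$$
\mathrm{score}(X)\le8\,\mathbb EX^2,\qquad\eta u^2\le4\,\mathbb E(X-U)^2+8\,\mathrm{score}(X).
$$

*Proof.* By Hoeffding's inequality, it suffices to show that a single average satisfies each bound with probability at least $7/8$. For the first bound this is Markov's inequality.

For the second, we may assume that $4\mathbb E(X-U)^2<\eta u^2$. Put $Y=\min\{X^2,\kappa u^2\}$. The map $x\mapsto\min\{|x|,\sqrt\kappa u\}$ is 1-Lipschitz, so the triangle inequality gives $\mathbb EY\ge\eta u^2/4$. Hence
$$\operatorname{Var}Y\le\kappa u^2\,\mathbb EY\le(4\kappa/\eta)(\mathbb EY)^2.$$
By Chebyshev's inequality, the average of the copies of $Y$ is at least $\eta u^2/8$ with probability at least $7/8$. ∎

### 6.3 Construction of the index set

**Proposition 6.3.** *There is a procedure that uses $\lesssim_\eta\bar\kappa\log^{18}(2s)\log(2d)$ values of a continuous function $h$ and returns a set $\Lambda\subset\mathbb N_0^d$ with $|\Lambda|\lesssim_\eta s\log^4(2s)$. For every lower set $\Delta$ with $|\Delta|\le s$, it satisfies*
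$$
\mathbb E\|P_{\Delta\setminus\Lambda}h\|^2\le\frac{24}\eta\|h-P_\Delta h\|^2+\frac18\|h\|^2.
$$

*Setup.* Let $k=\log_2(2s)$, $B=\lceil c_1k^2/\eta\rceil$ and $Q=\lceil c_2Bk^2/\eta\rceil$, where $c_1,c_2$ are large absolute constants. Assign the coordinates independently and uniformly to blocks $G_1,\ldots,G_B$.

A *prefix* of length $b$ is a multi-index $a$ on $G_1\cup\cdots\cup G_b$. Write $h_a$ for the integral of $h\phi_a$ over these coordinates. It is a function of the remaining coordinates.

For a finite set $A$ of prefixes of equal length, put
$$\theta_A=\frac1{|A|}\sum_{a\in A}\phi_a^2,\qquad V_a=\int h^2\frac{\phi_a^2}{\theta_A}\,d\nu,$$
with $0/0=0$. Then $\theta_A$ is a probability density, and
$$
\sum_{a\in A}\|h_a\|^2\le\|h\|^2,\qquad\sum_{a\in A}V_a\le|A|\,\|h\|^2.\tag{6.1}
$$

A *scale* is a power of two in $[1,s]$. For each scale $r$, fix a strictly positive $(\eta,\min\{4r,s\})$-admissible function $W_r$ with $K_r:=\int W_r\,d\nu\le5r\bar\kappa/s$. Set $\omega_r=W_r/K_r$. If $x\sim\omega_r\nu$, then admissibility gives
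$$
\mathbb E\min\Big\{\frac{q(x)^2}{\omega_r(x)},K_ru^2\Big\}\ge\eta u^2\qquad\text{for }q\in\Sigma_{\min\{4r,s\}},\ 0\le u\le\|q\|.\tag{6.2}
$$

We build lists $\Lambda_{b,r}$ of at most $\lceil Qs/r\rceil$ prefixes of length $b$. Each $\Lambda_{0,r}$ consists of the empty prefix. For $b=1,\ldots,B$ we perform the following two steps with fresh randomness. Scores at scale $r$ use $\kappa=K_r$, and all components of a random vector are scored from the same copies of that vector.

*Step 1: locating coordinates.* For each pair of scales $r\le r_0$, let $A=\Lambda_{b-1,r_0}$, $N=Qr_0/r$ and $n=N|A|$. Draw independently:

- points $x\sim\omega_r\nu$ and $x'\sim\nu$ in $[-1,1]^d$;
- points $y^1,\ldots,y^n\sim\theta_A\nu$ on the first $b-1$ blocks;
- uniform sign vectors $\xi^1,\ldots,\xi^n\in\{\pm1\}^{G_b}$.

Let $x^\xi$ be the restriction of $x$ to $G_b\cup\cdots\cup G_B$, with $x_j$ replaced by $x_j'$ whenever $j\in G_b$ and $\xi_j=-1$. Define
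$$
X_{a,j}=\frac1{n\sqrt{\omega_r(x)}}\sum_{l=1}^nh(y^l,x^{\xi^l})\,\xi_j^l\,\frac{\phi_a(y^l)}{\theta_A(y^l)},\qquad a\in A,\ j\in G_b.
$$
For each $a\in A$, let $J_a(r_0,r)$ consist of the $N$ coordinates $j$ with the highest scores. Here and below, all candidates are retained if there are too few.

*Step 2: selecting prefixes.* For each scale $r$, let $A$ consist of all prefixes
$$
(a,0)\quad\text{and}\quad(a,\ell e_j),\qquad a\in\Lambda_{b-1,r_0},\quad j\in J_a(r_0,r_1),\quad1\le\ell\le2r_1/r,
$$
where $r\le r_1\le r_0$ are scales and $e_j$ is a coordinate vector on $G_b$. Then $|A|\lesssim k^2Q^2s/r$.

Put $n=Q|A|$. Independently draw $x\sim\omega_r\nu$, and draw $y^1,\ldots,y^n\sim\theta_A\nu$ on the first $b$ blocks. With $x_{>b}$ the restriction of $x$ to the later blocks, define
$$
X_a=\frac1{n\sqrt{\omega_r(x)}}\sum_{l=1}^nh(y^l,x_{>b})\,\frac{\phi_a(y^l)}{\theta_A(y^l)},\qquad a\in A.
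$$
Let $\Lambda_{b,r}$ consist of the $N=\lceil Qs/r\rceil$ prefixes with the highest scores.

The output is $\Lambda=\Lambda_{B,1}$.

*Number of samples.* The total number of scores is polynomial in $s$, $d$ and $1/\eta$. Choose $\delta$, with $\log(1/\delta)\lesssim_\eta\log(2sd)$, so that their failure probabilities sum to at most $1/24$. Each random vector at scale $r$ is then copied $\lesssim_\eta(r\bar\kappa/s)\log(2sd)$ times.

One copy costs $O(Q^2s/r)$ samples in Step 1 and $O(k^2Q^3s/r)$ in Step 2. The total is
$$\lesssim_\eta Bk^3Q^3\bar\kappa\log(2sd)\lesssim_\eta\bar\kappa k^{18}\log(2d),$$
as claimed.

### 6.4 The index set captures the significant coefficients

We now prove the error bound in Proposition 6.3. Let $\Delta'$ consist of the indices in $\Delta$ with at most one nonzero entry in each block. This is a lower set. Every index in $\Delta$ has at most $\log_2s$ nonzero entries, so
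$$
\mathbb E\|P_{\Delta\setminus\Delta'}h\|^2\le\frac{k^2}{2B}\|h\|^2.\tag{6.3}
$$
Fix the blocks, and write $p=P_{\Delta'}h$ and $g=h-p$.

*The search tree.* The root is the empty prefix. A prefix $a$ of length $b-1$ has as children the prefix $(a,0)$ and the *pairs* $[a,j]$, $j\in G_b$. A pair $[a,j]$ has as children the prefixes $(a,\ell e_j)$, $\ell\ge1$.

Each node $v$ determines a set $S_v\subset\mathbb N_0^d$. For a prefix $a$, it consists of the indices that begin with $a$. For a pair $[a,j]$, it consists of the indices in $S_a$ whose only nonzero entry in $G_b$ is at $j$.

We consider only nodes with $\#v:=|S_v\cap\Delta'|\ge1$. The scale $r(v)$ of such a node is defined by $r(v)\le\#v<2r(v)$. The leaves are the elements of $\Delta'$, and have scale $1$.

A prefix $a$ of length $b$ is *kept* if $a\in\Lambda_{b,r(a)}$. A pair $v=[a,j]$ is kept if $a$ is kept and $j\in J_a(r(a),r(v))$. A node is *lost* if it is not kept but all its proper ancestors are. The sets $S_v$ of the lost nodes are pairwise disjoint and cover $\Delta'\setminus\Lambda$.

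We apply Lemma 6.2 to every score, conditionally on the earlier steps. We use the choices of $U$ and $u$ given below, and $U=u=0$ for all other scores. With probability at least $23/24$ all the conclusions hold, and we work on this event.

*Lost pairs.* For $j\in G_b$ and a function $q$ of the blocks $b,\ldots,B$, define
$$\partial_jq(x,x')=\mathbb E_\xi[\xi_jq(x^\xi)].$$
The function $\partial_j\phi_i$ is a product over the coordinates. Its factor at $j$ is $\frac12(\phi_{i_j}(x_j)-\phi_{i_j}(x_j'))$. Its factor at any other $l\in G_b$ is $\frac12(\phi_{i_l}(x_l)+\phi_{i_l}(x_l'))$. These functions are therefore orthogonal in $L^2(\nu\otimes\nu)$ for distinct $i$. If $i$ has $z$ nonzero entries in $G_b$, then
$$
\|\partial_j\phi_i\|^2=2^{-z}\,1_{\{i_j\ne0\}}.\tag{6.4}
$$
In particular, $\sum_j\|\partial_jq\|^2\le\|q\|^2$.

Given $x$ and $x'$, the mean of $X_{a,j}$ is $\partial_jh_a/\sqrt{\omega_r}$. Its conditional variance has expectation at most $V_a/n$. Indeed, the factor $1/\omega_r$ cancels the density of $x$, and $x^\xi$ has law $\nu$ under $\nu\otimes\nu$. With $U=\partial_jp_a/\sqrt{\omega_r}$, we obtain
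$$
\mathbb EX_{a,j}^2\le\|\partial_jh_a\|^2+V_a/n,\qquad\mathbb E(X_{a,j}-U)^2\le\|\partial_jg_a\|^2+V_a/n.
$$

Let $v=[a,j]$ be lost, and consider Step 1 with $r_0=r(a)$ and $r=r(v)$. If $q$ is the sum of the terms of $p_a$ that involve coordinate $j$, then
$$\partial_jp_a=\tfrac12\big(q(x_j,x_{>b})-q(x_j',x_{>b})\big).$$
For fixed $x'$, this is a polynomial in $x$ on a lower subset of $\Delta'$ of size at most $2\,\#v<4r$. Its two terms are orthogonal, so its norm is at least $u:=\|P_{S_v}p\|/2$. By (6.2), the hypothesis of Lemma 6.2 holds.

One of the $N$ retained coordinates $j'$ has $\|\partial_{j'}h_a\|^2\le\|h_a\|^2/N$. Hence the score of $X_{a,j}$ is at most $8(\|h_a\|^2/N+V_a/n)$, and Lemma 6.2 yields
$$
\eta\|P_{S_v}p\|^2\le16\|\partial_jg_a\|^2+272\big(\|h_a\|^2/N+V_a/n\big).\tag{6.5}
$$
A prefix of scale $r_0$ has at most $2r_0/r=2N/Q$ children of scale $r$. By (6.1), the last terms in (6.5) sum to $O(\|h\|^2/Q)$ for each fixed $b,r_0,r$.

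*Lost prefixes.* Let $a$ be a lost prefix of length $b$ and scale $r$. We first check that it is a candidate in Step 2 at scale $r$. This is clear if $a=(a',0)$. If $a=(a',\ell e_j)$, then, because $\Delta'$ is lower,
$$\ell r\le\ell\,\#a\le\#[a',j]<2r([a',j]),$$
which is the required bound on $\ell$.

As above, every candidate $a''$ satisfies $\mathbb EX_{a''}^2\le\|h_{a''}\|^2+V_{a''}/n$. These bounds sum to at most $2\|h\|^2$. Since $a$ was not retained, its score is at most $16\|h\|^2/N$.

The polynomial $p_a$ is supported on a lower set of size $\#a$. So Lemma 6.2 applies with $U=p_a/\sqrt{\omega_r}$ and $u=\|p_a\|=\|P_{S_a}p\|$. It gives
$$
\eta\|P_{S_a}p\|^2\le4\|g_a\|^2+4V_a/n+128\|h\|^2/N.\tag{6.6}
$$
There are at most $s/r$ prefixes of length $b$ and scale $r$. So the last two terms in (6.6) sum to $O(\|h\|^2/Q)$ for each fixed $b,r$.

*Summing the errors.* We claim that
$$
\sum_{\text{lost }a}\|g_a\|^2+\sum_{\text{lost }[a,j]}\|\partial_jg_a\|^2\le\tfrac32\|g\|^2.\tag{6.7}
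$$
Consider the weight of $\langle g,\phi_i\rangle^2$ on the left. At most one lost node $v$ has $i\in S_v$, and it contributes at most $1$.

By (6.4), any other contribution comes from a pair $[a,j]$ such that $i\in S_a$, $i_j\ne0$, and $i$ has $z\ge2$ nonzero entries in the block of $j$. This must be the first block in which $i$ has two or more nonzero entries, because $a$ is a prefix of an element of $\Delta'$. So $a$ is determined by $i$, and these pairs contribute at most $z2^{-z}\le1/2$. This proves (6.7).

Adding (6.5) and (6.6) over all lost nodes gives
$$
\eta\|P_{\Delta'\setminus\Lambda}h\|^2\le24\|g\|^2+O(Bk^2/Q)\|h\|^2.
$$
Also, $\|g\|^2=\|h-P_\Delta h\|^2+\|P_{\Delta\setminus\Delta'}h\|^2$. Using (6.3), and the trivial bound $\|h\|^2$ on the failure event, we get
$$
\mathbb E\|P_{\Delta\setminus\Lambda}h\|^2\le\frac{24}\eta\|h-P_\Delta h\|^2+\Big(\frac{25k^2}{2\eta B}+O\Big(\frac{Bk^2}{\eta Q}\Big)+\frac1{24}\Big)\|h\|^2.
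$$
The bracket is at most $1/8$ for large $c_1,c_2$. This proves Proposition 6.3. ∎

### 6.5 Proof of the upper bound

Start with $f_0=0$ and $\Lambda_0=\emptyset$. In round $q$, apply Proposition 6.3 to $h=f-f_{q-1}$, and add its output to $\Lambda_{q-1}$ to form $\Lambda_q$. Then draw $n=\lceil200|\Lambda_q|/\eta\rceil$ independent points $t^l\sim\theta_{\Lambda_q}\nu$, and set
$$
f_q=f_{q-1}+\sum_{i\in\Lambda_q}\Big(\frac1n\sum_{l=1}^n\frac{h(t^l)\phi_i(t^l)}{\theta_{\Lambda_q}(t^l)}\Big)\phi_i.
$$
Let $E_q=\mathbb E\|f-P_{\Lambda_q}f\|^2$ and $F_q=\mathbb E\|P_{\Lambda_q}f-f_q\|^2$, so that $\mathbb E\|f-f_q\|^2=E_q+F_q$. The coefficient estimates are unbiased, so (6.1) gives
$$F_q\le\frac\eta{200}(E_{q-1}+F_{q-1}).$$

Let $\Delta$ attain $\sigma=\sigma_s(f)$. The functions $h$ and $f$ have the same coefficients outside $\Lambda_{q-1}$. Hence $\mathbb E\|h-P_\Delta h\|^2\le\sigma^2+F_{q-1}$, and
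$$
E_q\le\sigma^2+\mathbb E\|P_{\Delta\setminus\Lambda_q}h\|^2\le\sigma^2+\frac{24}\eta(\sigma^2+F_{q-1})+\frac18(E_{q-1}+F_{q-1}).
$$
Thus $Z_q=E_q+50F_q/\eta$ satisfies $Z_0=\|f\|^2$ and
$$Z_q\le25\sigma^2/\eta+Z_{q-1}/2.$$
After $T=\lceil\log_2(1/\zeta)\rceil$ rounds, $\tilde f=f_T$ satisfies (2.1) with $C=50/\eta$.

The algorithm performs $T$ searches and takes $\lesssim_\eta T^2s\log^4(2s)$ further samples. Since $\bar\kappa\ge\eta s$, Lemma 6.1 completes the proof of Theorem 4.1. ∎

## 7 Proof of Theorem 4.2

### 7.1 Tensorization on lower sets

**Lemma 7.1.** *Let $\omega$ be a univariate probability density and $a,c\ge0$. Suppose that*
$$
D(\psi^2\|\omega)\le aL(\psi)+c\qquad\text{for every unit univariate polynomial }\psi.\tag{7.1}
$$
*Then $\log\kappa_\eta(s,d)\le(a\log s+cd+1)/(1-\eta)$.*

*Proof.* We show by induction on $d$ that every unit polynomial $p$ on a lower set $\Delta$ satisfies
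$$D(p^2\|\omega^{\otimes d})\le a\log|\Delta|+cd.$$
The case $d=0$ is trivial. Write $p(t,z)=\sum_n\phi_n(t)p_n(z)$, where $p_n$ is supported on $\Delta_n=\{i:(n,i)\in\Delta\}$. These sections are lower and nested, so $\pi_n=|\Delta_n|/|\Delta|$ is a nonincreasing probability vector.

With $w=\sum p_n^2$, the chain rule gives
$$
D(p^2\|\omega^{\otimes d})=D(w\|\omega^{\otimes(d-1)})+\int w(z)\,D\big(p(\cdot,z)^2/w(z)\,\big\|\,\omega\big)\,d\nu(z).
$$
By convexity and the induction hypothesis, the first term is at most $a\sum\|p_n\|^2\log|\Delta_n|+c(d-1)$. By (7.1) and $L\le L_\pi$, the second is at most $a\sum\|p_n\|^2\log(|\Delta|/|\Delta_n|)+c$. Adding these completes the induction.

Now let $p\in\Sigma_s$ be unit and $H=a\log s+cd+1$. Under $p^2\nu$, the negative part of $Y=\log(p^2/\omega^{\otimes d})$ has mean at most $1$, since $x\log(1/x)\le1$. So the positive part has mean at most $H$. By Markov's inequality, $Y\le H/(1-\eta)$ with probability at least $\eta$. Hence $e^{H/(1-\eta)}\omega^{\otimes d}$ is $(\eta,s)$-admissible. ∎

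Taking $(\omega,a,c)=(1,\gamma,0)$ proves the first assertion of Theorem 4.2, and the upper bound for $\beta=\infty$.

### 7.2 The optimal density

The upper bound for finite $\beta$ follows from Lemma 7.1 and the next lemma, whose proof follows Kemperman [18].

**Lemma 7.2.** *If $\beta$ and $\Gamma(\beta)$ are finite, then (7.1) holds for some $\omega$ and some $a,c\ge0$ with $a+c\beta=\Gamma(\beta)$.*

*Proof.* For a mixture $\bar\lambda=(1-\tau)\lambda+\tau\lambda'$ of ensembles,
$$
I(\bar\lambda)=(1-\tau)\big[I(\lambda)+D(\omega_\lambda\|\omega_{\bar\lambda})\big]+\tau\big[I(\lambda')+D(\omega_{\lambda'}\|\omega_{\bar\lambda})\big].\tag{7.2}
$$
So the function $\ell\mapsto\sup\{I(\lambda):L(\lambda)\le\ell\}$ is concave, nonnegative and nondecreasing on $[0,\infty)$. Let $a\ell+c$ be a supporting line at $1/\beta$. Then $a,c\ge0$ and $a+c\beta=\Gamma(\beta)$. Moreover, the supremum $c^*$ of $\Phi(\lambda)=I(\lambda)-aL(\lambda)$ is at most $c$.

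Choose $\lambda_n$ with $\Phi(\lambda_n)\to c^*$. By (7.2) with $\tau=1/2$ and Pinsker's inequality, the densities $\omega_{\lambda_n}$ form a Cauchy sequence in $L^1$. Let $\omega$ be their limit.

Mixing $\lambda_n$ with the point mass at $\psi$ in (7.2) gives
$$
c^*\ge(1-\tau)\Phi(\lambda_n)+\tau\big[D\big(\psi^2\,\|\,(1-\tau)\omega_{\lambda_n}+\tau\psi^2\big)-aL(\psi)\big].
$$
Let $n\to\infty$, cancel $(1-\tau)c^*$, divide by $\tau$, and let $\tau\to0$. Lower semicontinuity gives (7.1). ∎

### 7.3 The lower bound

Let $\beta$ be finite, and assume only that $\liminf d/\log s\ge\beta$. Fix a small $\epsilon>0$ and an ensemble $\lambda$ with $L(\lambda)\le1/\beta$. Put $d'=\lfloor(1-\epsilon)\beta\log s\rfloor$ and
$$p(t)=\prod_{j=1}^{d'}\psi_j(t_j),$$
where the $\psi_j$ are drawn independently from $\lambda$.

Attach to each $\psi$ in the ensemble a nonincreasing probability vector $\pi^\psi$, so that $\mathbb EL_{\pi^\psi}(\psi)\le(1+\epsilon)/\beta$. Let $\Delta$ be the set (3.2) with $\pi^{(j)}=\pi^{\psi_j}$. Then $\mathbb E\|p-P_\Delta p\|^2$ is the probability that a sum of $d'$ i.i.d. variables, each with mean at most $(1+\epsilon)/\beta$, exceeds $\log s$. It therefore tends to zero.

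So there are unit $q\in\Sigma_s$, depending on $p$, with $\mathbb E\|p-q\|\to0$. Since $\int|p^2-q^2|\,d\nu\le2\|p-q\|$, every $(\eta,s)$-admissible $W$ satisfies
$$
\mathbb E\int\min\{p^2,W\}\,d\nu\ge\eta-o(1).
$$

Now put $\bar\omega=\mathbb Ep^2=\omega_\lambda^{\otimes d'}$ and $M=e^{d'(I(\lambda)-\epsilon)}$. Then
$$
\min\{p^2,W\}\le p^2\,1_{\{p^2\le M\bar\omega\}}+W\,1_{\{p^2>M\bar\omega\}}.
$$
When $p$ is drawn as above and then $t\sim p^2\nu$, the variable $\log(p^2/\bar\omega)$ is a sum of $d'$ i.i.d. terms with mean $I(\lambda)$. So the expected integral of the first term tends to zero. By Markov's inequality at each fixed $t$, that of the second is at most $M^{-1}\int W\,d\nu$. Hence
$$\kappa_\eta(s,d)\ge(\eta-o(1))M.$$
Letting $\epsilon\to0$ and optimizing over $\lambda$ gives the exponent $\Gamma(\beta)$.

Finally, suppose that $d/\log s\to\infty$. Then this bound holds for every finite $\beta$. As in [22], take a nonconstant unit $\psi$ and consider the ensemble that equals $\psi$ with probability $\tau$ and $1$ otherwise. With $\beta=1/(\tau L(\psi))$, it shows that
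$$
\Gamma(\beta)\ge\frac{D(\psi^2\,\|\,1-\tau+\tau\psi^2)}{L(\psi)}.
$$
The right-hand side tends to $D(\psi^2)/L(\psi)$ as $\tau\to0$. Thus $\sup_{\beta<\infty}\Gamma(\beta)\ge\gamma$, which completes the proof. ∎
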